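\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\bsSet}{\mathsf{bsSet}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hoeq}{\mathrm{hoeq}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Diagonals of Classification Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

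\begin{abstract}
We give a short proof of Arakawa's theorem that a map of marked simplicial
sets is a cartesian equivalence exactly when it induces a Rezk equivalence of
classification diagrams. The proof deforms the diagonal of the classification
diagram onto the original simplicial set by an explicit formula. Mazel-Gee's
localization theorem is a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Localizations and Classification Diagrams}

A \textbf{marked simplicial set} $(X,S)$ consists of a simplicial set $X$ and a
set $S$ of its edges that includes the degenerate ones. It presents an
$\infty$-category, obtained from $X$ by inverting $S$. For an $\infty$-category
$\cC$, let $\Fun^{S}(X,\cC)\subset\Fun(X,\cC)$ be the full subcategory of
diagrams that send the edges in $S$ to equivalences.

\begin{defn}\cite[\S 3.1.3]{HTT}
A map $(X,S)\to(Y,T)$ of marked simplicial sets is a \textbf{cartesian
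equivalence} if $\Fun^{T}(Y,\cC)\to\Fun^{S}(X,\cC)$ is an equivalence of
$\infty$-categories for every $\infty$-category $\cC$.
\end{defn}

Write $\cD^{\natural}$ for an $\infty$-category $\cD$ with its equivalences
marked. A cartesian equivalence $(X,S)\to\cD^{\natural}$ is then the same thing
as a map exhibiting $\cD$ as a \textbf{localization} of $X$ at $S$.

Bisimplicial sets also present $\infty$-categories, through Rezk's model
structure for complete Segal spaces \cite{Rezk01}. Its weak equivalences are the
\textbf{Rezk equivalences}. The following construction passes from the first
kind of presentation to the second.

\begin{defn}\cite{Rezk01,Ara23}
The \textbf{classification diagram} of $(X,S)$ is the bisimplicial set $N(X,S)$
whose $(n,m)$-simplices are the maps $\Delta^{n}\times\Delta^{m}\to X$ that send
every edge of the form $(i,j)\to(i,j')$ into $S$.
\end{defn}

\subsection{The Theorems of Mazel-Gee and Arakawa}

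Let $\cC$ be an $\infty$-category and $\cW$ a subcategory containing the
equivalences. Mazel-Gee proved that the classification diagram of $(\cC,\cW)$
presents the localization $\cC[\cW^{-1}]$ \cite[Theorem 3.8]{MG19}. Arakawa
extended this to all marked simplicial sets.

\begin{thm}[Arakawa {\cite[Theorem 4.2]{Ara23}}]\label{thm:intro}
A map $f$ of marked simplicial sets is a cartesian equivalence if and only if
$N(f)$ is a Rezk equivalence.
\end{thm}

Arakawa's proof constructs a model structure on marked bisimplicial sets,
compares it with three other model structures, and then examines the
classification diagram one row at a time.

The shortest earlier proof of Mazel-Gee's theorem that we know is due to Arakawa
and Cnossen \cite{AC25}, and its strategy has since been carried over to
$\infty$-operads \cite{ACP26}. It identifies the $\infty$-category presented by
the classification diagram with the colimit of the rows, shows that all rows
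have the same localization, passes to the colimit by a result on monomorphisms
in functor $\infty$-categories, and checks that every cocone on the rows inverts
$\cW$. That argument has the merit of being model independent, which ours is
not. It treats pairs $(\cC,\cW)$ as above, whose rows are $\infty$-categories,
and not arbitrary marked simplicial sets.

\subsection{What This Paper is About}

We prove Theorem \ref{thm:intro} by looking at the diagonal of $N(X,S)$ instead
of its rows. An $n$-simplex of the diagonal is a map
$\sigma:\Delta^{n}\times\Delta^{n}\to X$, and restriction along $i\mapsto(i,i)$
defines a map
\[
\eps:\diag N(X,S)\to X.
\]
The inequalities
\begin{equation}\label{eq:zigzag}
(i,j)\ \leq\ (i,\max(i,j))\ \geq\ (i,i)
\end{equation}
make $\eps$ a deformation retraction, through homotopies that do not move any
vertex. Moreover, the diagonal of any bisimplicial set $Z$ carries a natural
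marking, given by $Z_{0,1}$. For $Z=N(X,S)$ this set is $S$. We obtain:

\begin{thm}[Theorem \ref{thm:counit}]\label{thm:intro_counit}
With this marking on its source, $\eps$ is a cartesian equivalence to $(X,S)$.
\end{thm}

The marked diagonal is left adjoint to $N$. So Theorem \ref{thm:intro_counit}
gives, for each $\infty$-category $\cC$, a natural homotopy equivalence
\[
\Fun^{S}(X,\cC)^{\simeq}\xrightarrow{\ \simeq\ }
\Map\bigl(N(X,S),N(\cC^{\natural})\bigr).
\]
As $\cC$ varies, the left side detects cartesian equivalences and the right side
detects Rezk equivalences. This proves both directions of Theorem
\ref{thm:intro} at once.

The argument needs no new model structure, no homotopy colimit, and no fibrant
replacement or localization of $(X,S)$. Its one substantial input is the
Joyal--Tierney comparison of $\infty$-categories with complete Segal spaces
\cite{JT07}, which we apply only to the test objects and never to $(X,S)$. The
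earlier proofs rest on this comparison as well: it is cited in \cite{Ara23}, and
it enters \cite{AC25} as the full faithfulness of the Rezk nerve.

\subsection{Outline of the Paper}

Section \ref{sec:recall} states the results that we quote. Section
\ref{sec:diagonal} proves Theorem \ref{thm:intro_counit}. Section \ref{sec:main}
deduces Theorem \ref{thm:intro} in the full form given in \cite{Ara23}, which
has a third equivalent condition in terms of marked bisimplicial sets.

\subsection{A Remark on Diagonals of Squares}

The map $\eps$ has a history outside localization theory. For a category with a
subcategory, Waldhausen's swallowing lemma \cite[Lemma 1.6.5]{Wal85} amounts to
saying that it is a weak homotopy equivalence. Liu and Zheng \cite[\S 4]{LZ12}
study the analogous map for an $\infty$-category with two classes of edges, and
give conditions under which it is a categorical equivalence. When $X$ is an
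$\infty$-category and all edges are marked, the categorical equivalence
corresponds to the full faithfulness of the squares functor; see Raptis and
Steimle \cite[\S 2]{RS26}. The marked diagonal itself occurs in
\cite[\S 3]{Ara23}, as the composite $(t^{+})_{!}\circ(-)^{\flat}$, and the
square $\max:[1]\times[1]\to[1]$ is used in both \cite{Ara23} and \cite{AC25}.

We rely on none of these results. What we add is the observation that
\eqref{eq:zigzag} works for every marked simplicial set, and that this suffices
for Theorem \ref{thm:intro}.

\subsection*{Notation and Terminology}

\begin{itemize}
\item An \textbf{$\infty$-category} is a quasi-category, and $\cC^{\simeq}$ is
the largest Kan complex in $\cC$. We identify a map of posets with its nerve.
\item We write $\sSet^{+}$ for the category of marked simplicial sets and
$X^{\sharp}$ for $X$ with all edges marked. The simplicial set
$\Map^{\sharp}(\ol X,\ol Y)$ has as $k$-simplices the maps
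$\ol X\times(\Delta^{k})^{\sharp}\to\ol Y$ in $\sSet^{+}$.
\item We write $\bsSet$ for the category of bisimplicial sets. The $n$th
\textbf{column} of $Z$ is $Z_{n,\ast}$, its $m$th \textbf{row} is $Z_{\ast,m}$,
and $(\diag Z)_{n}=Z_{n,n}$.
\item For simplicial sets $K$ and $L$, we put
$(K\boxtimes L)_{n,m}=K_{n}\times L_{m}$. The simplicial set $\Map(Z,W)$ has as
$k$-simplices the maps $Z\times(\Delta^{0}\boxtimes\Delta^{k})\to W$ in
$\bsSet$.
\end{itemize}

\section{Recollections on Equivalences}\label{sec:recall}

This section lists the standard facts used in the proof.

\begin{enumerate}[label=(\Alph*)]
\item\label{A} If $K$ is a simplicial set and $\cC$ is an $\infty$-category,
then $\Fun(K,\cC)$ is an $\infty$-category. A morphism in it is an equivalence
if and only if its component at every vertex of $K$ is an equivalence
(\cite[Proposition 1.2.7.3]{HTT}, \cite[Corollary 3.5.12]{Cis19}).

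\item\label{B} We have
$\Map^{\sharp}((X,S),\cC^{\natural})=\Fun^{S}(X,\cC)^{\simeq}$. A map $f$ of
marked simplicial sets is a cartesian equivalence if and only if
$\Map^{\sharp}(f,\cC^{\natural})$ is a homotopy equivalence for every
$\infty$-category $\cC$ \cite[Remark 3.1.3.1 and Proposition 3.1.3.3]{HTT}.

\item\label{C} Rezk's model structure is simplicial, all its objects are
cofibrant, and its fibrant objects are the complete Segal spaces. A map $g$ is a
Rezk equivalence if and only if $\Map(g,W)$ is a homotopy equivalence for every
complete Segal space $W$ \cite[Theorem 7.2]{Rezk01}.

\item\label{D} For an $\infty$-category $\cC$, the bisimplicial set
$N(\cC^{\natural})$, whose $n$th column is $\Fun(\Delta^{n},\cC)^{\simeq}$, is a
complete Segal space, and the natural map
$\cC\boxtimes\Delta^{0}\to N(\cC^{\natural})$ is a Rezk equivalence
\cite[Proposition 4.10]{JT07}. For a complete Segal space $W$, the row
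$W_{\ast,0}$ is an $\infty$-category, and the natural map
$W_{\ast,0}\boxtimes\Delta^{0}\to W$ is a Rezk equivalence
\cite[Theorem 4.11]{JT07}.
\end{enumerate}

\begin{cor}\label{cor:test}
A map $g$ of bisimplicial sets is a Rezk equivalence if and only if
$\Map(g,N(\cC^{\natural}))$ is a homotopy equivalence for every
$\infty$-category $\cC$.
\end{cor}

\begin{proof}
By \ref{D}, each $N(\cC^{\natural})$ is a complete Segal space, and each
complete Segal space $W$ is weakly equivalent to $N(\cC^{\natural})$ for
$\cC=W_{\ast,0}$. Weakly equivalent cofibrant-fibrant objects of a simplicial
model category are simplicially homotopy equivalent, so the claim follows from
\ref{C}.
\end{proof}

\section{The Diagonal of a Classification Diagram}\label{sec:diagonal}

In this section we describe the left adjoint of $N$ and show that the counit is
always a cartesian equivalence. We write $\delta:[n]\to[n]\times[n]$ for the map
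$i\mapsto(i,i)$.

\begin{defn}
Let $Z$ be a bisimplicial set. An edge of $\diag Z$ is \textbf{vertical} if it
lies in the image of the degeneracy map $Z_{0,1}\to Z_{1,1}$. The \textbf{marked
diagonal} $D(Z)$ is $\diag Z$ with the vertical edges marked.
\end{defn}

\begin{prop}\label{prop:adjoint}
There is an isomorphism
\[
\Map^{\sharp}(D(Z),\ol Y)\cong\Map(Z,N(\ol Y)),
\]
natural in $Z\in\bsSet$ and $\ol Y=(Y,T)\in\sSet^{+}$.
\end{prop}

\begin{proof}
The functor $\diag$ preserves colimits and sends
$\Delta^{n}\boxtimes\Delta^{m}$ to $\Delta^{n}\times\Delta^{m}$, so its right
adjoint is $Y\mapsto N(Y^{\sharp})$. A bisimplex of $N(Y^{\sharp})$ lies in
$N(\ol Y)$ exactly when all its restrictions to $N(Y^{\sharp})_{0,1}=Y_{1}$ lie
in $T$. Hence a map $Z\to N(Y^{\sharp})$ factors through $N(\ol Y)$ exactly when
it sends $Z_{0,1}$ into $T$, that is, when its adjoint $\diag Z\to Y$ sends the
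vertical edges into $T$. This gives the bijection on vertices. For
$k$-simplices, apply it to $Z\times(\Delta^{0}\boxtimes\Delta^{k})$, whose
marked diagonal is $D(Z)\times(\Delta^{k})^{\sharp}$.
\end{proof}

The counit $\eps:DN(X,S)\to(X,S)$ is given by $\eps(\sigma)=\sigma\circ\delta$.
The vertical edges of its source are the maps
$\alpha\circ\pr_{2}:\Delta^{1}\times\Delta^{1}\to X$ with $\alpha\in S$, and
$\eps(\alpha\circ\pr_{2})=\alpha$.

\begin{thm}\label{thm:counit}
For every marked simplicial set $(X,S)$, the map $\eps:DN(X,S)\to(X,S)$ is a
cartesian equivalence.
\end{thm}

The proof deforms each simplex $\sigma$ to $\sigma\circ\delta\circ\pr_{1}$ in
two steps. For an edge $\sigma$, drawn with the first coordinate running to the
right, the steps are
\[
\begin{tikzcd}[sep=small]
a \ar[r]\ar[d] & b \ar[d]\\
c \ar[r] & d
\end{tikzcd}
\quad\Longrightarrow\quad
\begin{tikzcd}[sep=small]
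a \ar[r]\ar[d] & d \ar[d,equal]\\
c \ar[r] & d
\end{tikzcd}
\quad\Longleftarrow\quad
\begin{tikzcd}[sep=small]
a \ar[r]\ar[d,equal] & d \ar[d,equal]\\
a \ar[r] & d.
\end{tikzcd}
\]

\begin{proof}
Write $DN(X,S)=(E,V)$. Since $S$ contains the degenerate edges, the formula
$s(x)=x\circ\pr_{1}$ defines a map of simplicial sets $s:X\to E$, and
$\eps s=\id_{X}$.

For an order-preserving map $\tau:[n]\to[1]$, define self-maps of $[n]\times[n]$
by
\begin{align*}
h_{\tau}(i,j)&=
\begin{cases}
(i,j) & \text{if }\tau(i)=0,\\
(i,\max(i,j)) & \text{if }\tau(i)=1,
\end{cases}\\
h'_{\tau}(i,j)&=
\begin{cases}
(i,i) & \text{if }\tau(i)=0,\\
(i,\max(i,j)) & \text{if }\tau(i)=1.
\end{cases}
\end{align*}
These maps preserve order: each of the formulas does, and by \eqref{eq:zigzag}
the formula for $\tau(i)=0$ is bounded above by the one for $\tau(i)=1$. They
also preserve the first coordinate, so $\sigma h_{\tau}$ and $\sigma h'_{\tau}$
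lie in $E_{n}$ whenever $\sigma$ does. Finally, an order-preserving map
$\theta:[m]\to[n]$ commutes with $\max$, so
\[
h_{\tau}\circ(\theta\times\theta)=(\theta\times\theta)\circ h_{\tau\theta},
\]
and likewise for $h'$. We therefore have maps of simplicial sets
\[
H,H':E\times\Delta^{1}\to E,\qquad
H(\sigma,\tau)=\sigma h_{\tau},\qquad H'(\sigma,\tau)=\sigma h'_{\tau}.
\]
On $E\times\{0\}$ they restrict to $\id_{E}$ and $s\eps$, respectively. On
$E\times\{1\}$ they restrict to the same map $\mu$. For each vertex $x$ of $E$,
they are constant on $\{x\}\times\Delta^{1}$, because the degeneracies of $x$
are constant maps $\Delta^{n}\times\Delta^{n}\to X$.

Now let $\cC$ be an $\infty$-category. Precomposition with $H$ and $H'$ gives
natural transformations
\[
\id\longrightarrow\mu^{*}\longleftarrow\eps^{*}s^{*}
\]
of endofunctors of $\Fun(E,\cC)$. Their components at $F:E\to\cC$ are $FH$ and
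$FH'$, which are identities at every vertex of $E$. By \ref{A}, both
transformations are natural equivalences. Since also $s^{*}\eps^{*}=\id$, the
functor
\[
\eps^{*}:\Fun(X,\cC)\to\Fun(E,\cC)
\]
is an equivalence. The full subcategory $\Fun^{V}(E,\cC)$ is closed under
equivalence of objects, and its preimage is $\Fun^{S}(X,\cC)$ because
$\eps(V)=S$. So $\eps^{*}$ restricts to an equivalence
$\Fun^{S}(X,\cC)\to\Fun^{V}(E,\cC)$.
\end{proof}

\section{Main Result}\label{sec:main}

We now prove Arakawa's theorem. The next definition is needed only to state its
condition (2).

\begin{defn}\cite{Ras21,Ara23}
A \textbf{marked bisimplicial set} $(Z,M)$ is a bisimplicial set $Z$ together
with a simplicial subset $M\subset Z_{1,\ast}$ containing the image of
$Z_{0,\ast}$. For a complete Segal space $W$, the homotopy equivalences form a
union of components $W_{\hoeq}\subset W_{1,\ast}$, which contains the identities
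\cite[\S 5.7 and Lemma 5.8]{Rezk01}. Let
\[
\Map((Z,M),W^{\natural})\subset\Map(Z,W)
\]
consist of the $k$-simplices that send $M\times\Delta^{k}$ into $W_{\hoeq}$. A
map of marked bisimplicial sets is a \textbf{marked equivalence} if
$\Map(-,W^{\natural})$ sends it to a weak homotopy equivalence for every
complete Segal space $W$.

For $\ol X\in\sSet^{+}$, put $N^{+}(\ol X)=(N(\ol X),M)$, where $M_{m}$ is the
set of maps $(\Delta^{1}\times\Delta^{m})^{\sharp}\to\ol X$.
\end{defn}

In \cite{Ara23}, the functor $N^{+}$ is written $(t^{+})^{!}$, and the marked
equivalences are by definition the weak equivalences of the model category
$\bsSet^{+}_{\mathrm{CSS}}$.

\begin{thm}\label{thm:main}
For a map $f:\ol X\to\ol Y$ of marked simplicial sets, the following are
equivalent:
\begin{enumerate}
\item $f$ is a cartesian equivalence.
\item $N^{+}(f)$ is a marked equivalence.
\item $N(f)$ is a Rezk equivalence.
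\end{enumerate}
\end{thm}

\begin{proof}
(1)$\iff$(3). For every $\infty$-category $\cC$, the naturality of $\eps$ and
Proposition \ref{prop:adjoint} give a commutative diagram
\[
\begin{tikzcd}
\Map^{\sharp}(\ol Y,\cC^{\natural}) \ar[r,"\eps^{*}"]\ar[d,"f^{*}"'] &
\Map^{\sharp}(DN(\ol Y),\cC^{\natural}) \ar[r,"\cong"]\ar[d] &
\Map(N(\ol Y),N(\cC^{\natural})) \ar[d,"N(f)^{*}"]\\
\Map^{\sharp}(\ol X,\cC^{\natural}) \ar[r,"\eps^{*}"'] &
\Map^{\sharp}(DN(\ol X),\cC^{\natural}) \ar[r,"\cong"'] &
\Map(N(\ol X),N(\cC^{\natural})).
\end{tikzcd}
\]
The maps $\eps^{*}$ are homotopy equivalences by Theorem \ref{thm:counit} and
\ref{B}. So $f^{*}$ is a homotopy equivalence for all $\cC$ if and only if
$N(f)^{*}$ is. The first condition is (1), by \ref{B}. The second is (3), by
Corollary \ref{cor:test}.

(2)$\iff$(3). For this step we follow the end of Arakawa's proof
\cite[Theorem 4.2]{Ara23}. By \ref{C}, it is enough to show that
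\[
\Map(N^{+}(\ol A),W^{\natural})=\Map(N(\ol A),W)
\]
for every marked simplicial set $\ol A$ and complete Segal space $W$. Let $M$ be
the marking of $N^{+}(\ol A)$. A vertex of $M$ is a marked edge $\alpha:a\to b$
of $\ol A$, and $\alpha\circ\max:(\Delta^{1}\times\Delta^{1})^{\sharp}\to\ol A$
is an edge of $M$ from $\alpha$ to $\id_{b}$. Thus every component of
$M\times\Delta^{k}$ contains a vertex of the form $(\id_{b},0)$. Any $k$-simplex
of $\Map(N(\ol A),W)$ sends this vertex to an identity of $W$, and hence sends
the whole component into $W_{\hoeq}$.
\end{proof}

Taking the target to be an $\infty$-category, we recover Mazel-Gee's theorem in
the generality of \cite{Ara23}.

\begin{cor}
Let $\cD$ be an $\infty$-category. A map $f:(X,S)\to\cD^{\natural}$ of marked
simplicial sets exhibits $\cD$ as a localization of $X$ at $S$ if and only if
$N(X,S)\to N(\cD^{\natural})$ is a Rezk equivalence.
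\end{cor}

\begin{proof}
This is the equivalence of (1) and (3) in Theorem \ref{thm:main} for
$\ol Y=\cD^{\natural}$.
\end{proof}

\end{document}
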